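\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[Exceptional CDQL webs]{A Short Proof of the Classification of
Exceptional CDQL Webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A CDQL web consists of $k$ linear foliations and one non-linear foliation.
Pereira and Pirio proved that the exceptional ones form four infinite families
and thirteen sporadic examples on $\PP^2$, and one continuous family and three
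sporadic examples on complex tori. We give a short proof of both statements.
Pencils of lines are commuting constant vector fields on $\C^3$, and the rank
is maximal exactly when their product acts on the first integrals of the
non-linear foliation as an ordinary differential operator. The classification
is read off from this operator at singular points and along invariant lines.
All computations are done by hand.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Planar webs of maximal rank}
We write $[\omega]$ for the foliation defined by a $1$-form $\omega$, and
$\boxtimes$ for superposition. An \emph{abelian relation} of a planar $n$-web
with local first integrals $u_1,\dots,u_n$ is an identity $\sum df_i(u_i)=0$.
The \emph{rank} is the dimension of the space of these relations at a generic
point. We need three classical facts \cite{BB,Book}.
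\begin{itemize}
\item (Bol) The rank is at most $(n-1)(n-2)/2$.
\item (Abel) The bound is attained by the web dual to a reduced plane curve of
degree $n$, and in particular by $n$ pencils of lines.
\item (Lie) For $n\le4$, every web of maximal rank is \emph{algebraizable},
that is, locally equivalent to such a dual web.
\end{itemize}
A web of maximal rank that is not algebraizable is \emph{exceptional}.

\subsection{Exceptional CDQL webs on the projective plane}
For $\cP=\{p_1,\dots,p_k\}\subset\PP^2$, let $\W(\cP)$ be the web of pencils of
lines through the $p_i$. A \emph{completely decomposable quasi-linear} (CDQL)
web on $\PP^2$ is a web $\W(\cP)\boxtimes\F$, where $\F$ is a foliation of
degree $d\ge1$. If $\Pi=l_1\cdots l_r$ is a squarefree product of linear forms
in $x,y$, we put $\W(\Pi)=[dl_1]\boxtimes\dots\boxtimes[dl_r]$. The centers of
these pencils lie on the line at infinity.

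\begin{table}[h]
\begin{tabular}{|c|l|l|c|l|l|}
\hline
row & $\Pi$ & $g$ & $d$ & without origin & with origin\\ \hline
1 & $x^s-y^s$, $s\ge3$ & $xy$ & 1 & $\A_I^s$, $s\ge4$ & $\A_{II}^s$\\
2 & $xy(x^s-y^s)$, $s\ge1$ & $xy$ & 1 & $\A_{III}^s$, $s\ge2$ & $\A_{IV}^s$\\
3 & $xy(x+y)$ & $xy(x+y)$ & 2 & & $\A_5^a$\\
4 & $xy(x+y)$ & $xy/(x+y)$ & 2 & & $\A_5^b$\\
5 & $xy(x+y)$ & $\frac{xy(x+y)}{x^2+xy+y^2}$ & 4 & & $\A_5^c$\\
6 & $x(x^3+y^3)$ & $x(x^3+y^3)$ & 3 & $\A_5^d$ & $\A_6^a$\\
7 & $xy(x^3+y^3)$ & $x^3+y^3$ & 2 & $\A_6^b$ & $\A_7$\\ \hline
\end{tabular}
\smallskip
\caption{The webs $\W(\Pi)\boxtimes[dg]$, without and with the pencil of lines
through the origin.}\label{tab}
\end{table}

\begin{THM}[Pereira--Pirio]\label{T:plane}
Up to projective automorphisms, the exceptional CDQL webs on $\PP^2$ are the
following pairwise inequivalent webs.
\begin{enumerate}
\item The four infinite families and the seven sporadic webs named in
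Table~\ref{tab}.
\item The webs $\B_5,\B_6,\B_7,\B_8$. Here $\F$ is the pencil of conics through
four points in general position, and $\cP$ consists of these points and of
$0,1,2$ or $3$ nodes of the singular conics.
\item The webs $\cH_5$ and $\cH_{10}$. Here $\F$ is the Hesse pencil
$[d((x^3+y^3+1)/xy)]$. For $\cH_5$, the set $\cP$ consists of the origin and
the three base points at infinity. For $\cH_{10}$, it consists of the nine base
points.
\end{enumerate}
\end{THM}

\subsection{Exceptional CDQL webs on tori}
A CDQL web on a torus $\C^2/\Gamma$ has the form $\W(\Pi)\boxtimes\F$ with $\F$
non-linear. Two such webs are \emph{isogenous} if they have a common \'etale
pull-back. Put $\xi=e^{2\pi i/3}$. Let $\wp$ be the Weierstrass function of a
lattice $\Lambda\subset\C$, and let $h\notin\Lambda$ be a half-period.

\begin{THM}[Pereira--Pirio]\label{T:tori}
Up to isogeny, the exceptional CDQL webs on complex tori form one continuous
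family and three sporadic webs. They live on $(\C/\Lambda)^2$ and are the
following.
\begin{itemize}
\item[$\E_{\Lambda,h}$:] $\Pi=xy(x^2-y^2)$ and
$\F=\big[d\frac{\wp(x)-\wp(h)}{\wp(y)-\wp(h)}\big]$, with $\Lambda$ and $h$
arbitrary.
\item[$\E_7$:] $\Pi=xy(x^4-y^4)$ and the same $\F$, with $\Lambda=\Z[i]$ and
$h=(1+i)/2$.
\item[$\E_6$:] $\Pi=xy(x^3+y^3)$ and $\F=[dx/\wp(x)+dy/\wp(y)]$, with
$\Lambda=\Z[\xi]$.
\item[$\E_5$:] $\Pi=l_1l_2l_3l_4=xy(x-y)(x+\xi^2y)$ and
$\F=\big[d\prod_i\big(\wp(l_i)-\wp(l_i(\mu))\big)\big]$, with
$\Lambda=2\Z[\xi]$ and $\mu=(\xi,1)$.
\end{itemize}
\end{THM}

As explained in \cite[\S1.4]{PP}, the only other compact complex surfaces with
four linear foliations are the quotients of $\C^2\setminus\{0\}$ by a
homothety. A CDQL web on such a Hopf surface lifts to a homogeneous web. By
Lemma~\ref{L:hom} and Proposition~\ref{P:models} below, the exceptional ones are
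again those of Table~\ref{tab}.

\subsection{Earlier work}
The only complete proof of these theorems known to us is the original one
\cite{PP}; our section numbers refer to its arXiv version. It starts from
Mih\u{a}ileanu's condition that a web of maximal rank has zero curvature. It
classifies the flat CDQL webs of degree at least two, using results on nets and
on singular schemes of foliations and several long computations that are not
reproduced. It then discards three flat webs by a separate rank computation.
Degree one needs a different method. The case of tori relies in addition on
H\'enaut's connection and on a classification by Pirio and Tr\'epreau \cite{PT}.

We replace flatness by a condition that is equivalent to maximal rank and
visibly passes to limits. For parallel pencils this condition is Abel's
elimination method, as used in \cite{PT} and \cite[Chapter~2]{Book}. Transverse
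differential equations for general webs have recently been studied by Fazoli
and Pereira \cite{FP}. Working on $\C^3$ makes the equation explicit for
arbitrary $\cP$. Two consequences remove most of the case analysis. A comparison
of local exponents produces Table~\ref{tab} for all degrees at once
(Proposition~\ref{P:models}). A node or a saddle of $\F$ almost determines the
position of $\cP$ (Corollary~\ref{C:axes}). We do not recover the
classification of flat webs.

Several ideas are borrowed, and we include proofs of all of them. Barycenters,
the lemmas of Section~\ref{S:bary}, and the use of the Riemann--Hurwitz formula
come from \cite[\S\S5--8]{PP}. So do the study of tori through singular points
and the lattice argument for $\E_5$ \cite[\S\S11--12]{PP}. The abelian relations
of Section~\ref{S:ex} follow Robert \cite{Robert} and \cite[\S\S2--4]{PP}. The
independence of $m$ in Lemma~\ref{L:hom} is, for $m\le1$, a special case of a
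theorem of Mar\'{\i}n, Pereira and Pirio \cite{MPP}.

\subsection{Plan of the paper}
Section~\ref{S:eq} sets up the differential equation, and Section~\ref{S:ex}
shows that the listed webs are exceptional. Sections~\ref{S:bary}
and~\ref{S:hom} treat tangencies and homogeneous webs.
Theorems~\ref{T:plane} and~\ref{T:tori} are proved in Sections~\ref{S:plane}
and~\ref{S:tori}.

\section{A differential equation for abelian relations}\label{S:eq}

\subsection{The rank criterion}
Let $\F$ be a foliation on $\PP^2$ or on $\C^2\subset\PP^2$. We regard local
functions on $\PP^2$ as homogeneous functions of degree zero on $\C^3$. Let
$v_i\in\C^3$ represent $p_i$, let $\partial_i$ be the derivative along $v_i$,
and put $D=\partial_1\cdots\partial_k$. The $\partial_i$ commute, and the first
integrals of the pencil through $p_i$ are the functions killed by $\partial_i$.

Let $u$ be a local submersion defining $\F$. Write $u_i=\partial_iu$ and
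$u_{ij}=\partial_i\partial_ju$, and assume that no $u_i$ vanishes identically.
For a function $f$ of one variable,
\begin{equation}\label{E:D}
D(f\circ u)=\sum_{j=1}^kK_j\,f^{(j)}(u),\qquad K_k=\prod_iu_i,\qquad
\frac{K_{k-1}}{K_k}=\sum_{i<j}\frac{u_{ij}}{u_iu_j}.
\end{equation}
Let $V$ be the space of germs $f$, at a generic point, with $D(f\circ u)=0$.
Restricting to a transversal shows that $\dim V\le k$. A monic linear equation
is determined by a basis of solutions. Hence $\dim V=k$ if and only if all the
$K_j/K_k$ are constant along the leaves. In this case we call $(D,\F)$
\emph{admissible}. The condition does not depend on $u$, and it propagates by
analytic continuation. It makes sense even when some $p_i$ coincide.

\begin{prop}\label{P:crit}
Let the $p_i$ be distinct and let $\F$ be non-linear. Then $\W(\cP)\boxtimes\F$
is exceptional if and only if $k\ge4$ and $(D,\F)$ is admissible.
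\end{prop}

\begin{proof}
We claim that a homogeneous germ $\varphi$ of degree $\nu$ with $D\varphi=0$ is,
at a generic point, a sum $\sum\varphi_i$ of homogeneous germs of degree $\nu$
with $\partial_i\varphi_i=0$. By induction on $k$, we have
$\partial_k\varphi=\sum_{i<k}\psi_i$ with $\partial_i\psi_i=0$. Take linear
coordinates $X,Y$ on $\C^3/\C v_i$ with $\partial_k=\partial_X$. Then
$\psi_i=Y^{\nu-1}\Psi_i'(X/Y)$ for some $\Psi_i$, and we put
$\varphi_i=Y^\nu\Psi_i(X/Y)$. The difference $\varphi-\sum_{i<k}\varphi_i$ is
killed by $\partial_k$, which proves the claim.

Thus $V/\C$ is the space of $\F$-components of abelian relations. The rank is
$(k-1)(k-2)/2+\dim V-1$, and it is maximal exactly when $\dim V=k$.

For $k\le3$, Lie's theorem applies. Let $k\ge4$ and suppose that a change of
coordinates makes the web linear. It turns the equation $y''=0$ into
$y''=$ a polynomial of degree at most three in $y'$. Four pencils remain
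linear, so this polynomial vanishes. The two coordinate systems then have the
same lines, and $\F$ is linear, a contradiction.
\end{proof}

\subsection{Homogeneous models}
Let $\omega_0=a\,dx+b\,dy$, where $a,b$ are coprime homogeneous polynomials of
the same degree $d\ge1$. Suppose that $\omega_0$ is not \emph{radial}, that is,
not a multiple of $x\,dy-y\,dx$. The form $\theta=\omega_0/(xa+yb)$ is closed,
and $H=\exp\int\theta$ is homogeneous of degree one. Let
$R=\partial_1\cdots\partial_r$ be a product of constant vector fields on $\C^2$,
not necessarily distinct, and put $\theta_i=\theta(\partial_i)$. We call
$\omega_0$ a \emph{model} for $R$ if there is a polynomial $q\in\C[\lambda]$
with
\begin{equation}\label{E:H}
R(H^\lambda)=q(\lambda)\,\theta_1\cdots\theta_r\,H^\lambda
\qquad\text{for all }\lambda\in\C .
\end{equation}

\begin{lemma}\label{L:hom}
For any $m\ge0$, the pair $(\partial_z^mR,[\omega_0])$ is admissible if and only
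if $\omega_0$ is a model for $R$.
\end{lemma}

\begin{proof}
Taking $u=\log(H/z)$ and $f(u)=e^{\lambda u}$ in \eqref{E:D} gives
\[
\sum_j\frac{K_j}{K_k}\lambda^j=\lambda(\lambda+1)\cdots(\lambda+m-1)\,
\frac{R(H^\lambda)}{\theta_1\cdots\theta_rH^\lambda}.
\]
The coefficients are functions of $y/x$. They are constant along the leaves
only if they are constant.
\end{proof}

\begin{lemma}\label{L:limit}
Let $(D,\F)$ be admissible, with $\F=[\omega]$ in an affine chart. Define
$\omega_0$ and $R$ in one of the following ways.
\begin{enumerate}
\item $\omega_0$ is the lowest homogeneous part of $\omega$ at the origin $o$,
and $R$ is the product of the directions of the lines $\overline{op_i}$, for
$p_i\ne o$.
\item $\omega$ is polynomial, $\omega_0$ is its highest homogeneous part, and
$R$ is the product of the $\partial_i$ with $p_i$ at infinity.
\end{enumerate}
If $\omega_0$ is not radial and has coprime coefficients of positive degree,
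then it is a model for $R$.
\end{lemma}

\begin{proof}
Pull back by $(x,y)\mapsto(tx,ty)$, and let $t\to0$ in case (1) and $t\to\infty$
in case (2). After rescaling, $\omega$ tends to $\omega_0$ and $D$ tends to
$\partial_z^mR$ for some $m$. Near a generic point, the first integrals can be
chosen to depend holomorphically on $t^{\pm1}$, up to and including the limit,
where $K_k\ne0$. So the identities $d(K_j/K_k)\wedge du=0$ pass to the limit.
Now apply Lemma~\ref{L:hom}.
\end{proof}

\subsection{Nodes and saddles}

\begin{lemma}\label{L:linear}
Let $H=x^\alpha y^\beta$ with $\alpha+\beta=1$ and $\alpha\beta\neq0$, and let
$r\ge2$. If $\alpha/\beta<0$, then \eqref{E:H} holds if and only if $R$ is a
monomial in $\partial_x,\partial_y$. If $\alpha=\beta$, it holds if and only if
$R$ is a monomial or
$R=(\partial_x\partial_y)^i(c\,\partial_x^s+c'\partial_y^s)$.
\end{lemma}

\begin{proof}
The monomial $\partial_x^i\partial_y^j$ satisfies \eqref{E:H} with the monic
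polynomial $q$ whose roots are $\{0,\dots,i-1\}/\alpha$ and
$\{0,\dots,j-1\}/\beta$. So $R$ satisfies \eqref{E:H} if and only if all its
monomials give the same $q$. For two monomials with exponents $(i+s,j)$ and
$(i,j+s)$, this means
\[
\{i,\dots,i+s-1\}/\alpha=\{j,\dots,j+s-1\}/\beta .
\]
If $\alpha/\beta<0$, this forces $i=j=0$ and $s=1$, so $r=1$. If
$\alpha=\beta$, it says $i=j$.
\end{proof}

We call a singular point a \emph{node} if the ratio of the eigenvalues of its
linear part is an integer $n\ge2$, and a \emph{saddle} if the ratio is $-1$. Its
\emph{axes} are the two lines through it in the eigendirections. An invariant
line through the point is an axis. Lemmas~\ref{L:limit}(1) and~\ref{L:linear}
give the following.

\begin{cor}\label{C:axes}
Let $(D,\F)$ be admissible and $k\ge4$. The axes of a node contain $\cP$. The
axes of a saddle either contain $\cP$, or each contain the same number of points
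of $\cP$.
\end{cor}

\section{Abelian relations for the examples}\label{S:ex}

By Proposition~\ref{P:crit}, a listed web is exceptional as soon as we exhibit
$k$ independent elements of $V$.

\subsection{The homogeneous webs}\label{S:exhom}
By Lemma~\ref{L:hom}, we may leave out the origin. Rows 1 and 2 follow from
Lemma~\ref{L:linear}. For the other rows, the following functions are killed by
$R$. A logarithm of a product of the $l_i$ always is.

\emph{Row 3:} $1,\ \log g,\ g$, since
$R=\partial_x\partial_y(\partial_x-\partial_y)$.

\emph{Row 4:} $1,\ \log g,\ g^{-1}=x^{-1}+y^{-1}$.

\emph{Row 5:} $1,\ g^{-1}=x^{-1}+y^{-1}-(x+y)^{-1},\
g^{-2}=x^{-2}+y^{-2}+(x+y)^{-2}$.

\emph{Row 6:} $1,\log g,g,g^2$. Here $R=\partial_y\Delta$ with
$\Delta=\partial_x^3-\partial_y^3$, and $\Delta g=18x$, $\Delta g^2=324x^5$.

\emph{Row 7:} $1,\log g,g,g^2,g^3$. Here $R=\partial_x\partial_y\Delta$, and
$\Delta g=0$, $\Delta g^2=108(x^3-y^3)$, $\Delta g^3=486(x^6-y^6)$.

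\subsection{The conic and Hesse pencils}\label{S:expencil}
Let $x_1+x_2+x_3=0$ be linear forms on $\C^2$, with elementary symmetric
functions $\sigma_2,\sigma_3$. Put $G=(\sigma_3+\gamma)/\sigma_2$. For
$\gamma=0$ this is the function of row 5. The choice $x_j=\xi^jx+\xi^{2j}y$
gives $\sigma_3=x^3+y^3$ and $\sigma_2=-3xy$, so for $\gamma\ne0$ we get the
Hesse pencil. For each of the three roots of $c^3=-\gamma$,
\[
G-c=(x_1-c)(x_2-c)(x_3-c)/\sigma_2 .
\]
Since $\sigma_2/x_1^2$ is a function of $y/x$, the three functions $\log(G-c)$
belong to $V$ for $\cH_5$. With the constants, they give $\dim V=4$.

The conic pencil has $\rho=3$ fibers made of lines, and the Hesse pencil has
$\rho=4$. Each base point $p$ lies on exactly one line of each of these fibers,
and lines from different fibers meet at a base point. Fix a logarithm of an
affine equation of each line. Let $\phi_{p,a}$ be that of the line of the $a$-th
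fiber through $p$, and let $\Phi_a$ be the sum over all lines of that fiber.
The differences $\Phi_a-\Phi_b$ are first integrals of $\F$, and the differences
$\phi_{p,a}-\phi_{p,b}$ are first integrals of the pencil of lines through $p$.
Moreover,
\[
\sum_p\phi_{p,a}=(\rho-1)\Phi_a,\qquad
\sum_p\phi_{p,a}\,d\phi_{p,b}=\Phi_a\,d\Phi_b\quad(a\ne b).
\]
So $V$ contains the $\Phi_a-\Phi_\rho$. It also contains
$\int\sum c_{ab}\Phi_a\,d\Phi_b$ for every matrix $(c_{ab})$ with zero row sums,
zero column sums and zero diagonal. These functions are independent, because
$1$ and the $\Phi_a-\Phi_\rho$, $a<\rho$, are independent over the rational
functions. Hence
\[
\dim V\ge1+(\rho-1)+\big((\rho-1)^2-\rho\big)=(\rho-1)^2 .
\]
This equals $k$ for $\B_5$ and for $\cH_{10}$.

For a singular conic with $\Phi_a=\phi+\phi'$, we have
\[
\Phi_a\,d\Phi_a-\sum_p\phi_{p,a}\,d\phi_{p,a}=-(\phi-\phi')\,d(\phi-\phi').
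\]
The right side belongs to the pencil of lines through the node of this conic.
Adding the node to $\cP$ therefore lets us drop the condition $c_{aa}=0$, and
raises the bound by one. This settles $\B_6,\B_7,\B_8$.

\subsection{The elliptic webs}
Let $G$ be a meromorphic first integral of $\F$, periodic under some lattice.
It suffices to find $k$ fibers of $G$ made of lines $l_i=\text{const}$. Indeed,
for two such values $c,c'$ we can write
\[
(G-c)/(G-c')=e^{\varphi}\prod_i\vartheta_i(l_i),
\]
where the $\vartheta_i$ are quotients of theta functions of one variable and
$\varphi$ is entire. The second derivatives of $\varphi$ are periodic, hence
constant. So $D$ kills the logarithm of the left side, and $\dim V=k$.

Put $\psi_h=\sqrt{\wp-\wp(h)}$. This is an odd elliptic function of order two
for a sublattice of $\Lambda$. For a half-period or period $h'$, translation by
$2h'$ preserves $\psi_h$ if $h'\equiv0$ or $h\pmod\Lambda$, and changes its sign
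otherwise.

\emph{The webs $\E_{\Lambda,h}$ and $\E_7$.} Take $G=\psi_h(x)/\psi_h(y)$. As
$\psi_h$ has order two, the equation $\psi_h(x)=\psi_h(y')$ defines lines
$x\pm y'=\text{const}$. So the fibers over $0,\infty,\pm1$ are as required. For
$\E_7$ we have $\psi_h(iy)=\pm i\psi_h(y)$, which adds the fibers over $\pm i$.

\emph{The web $\E_6$.} Here $\wp'^2=4\wp^3+c^2$ with $c\ne0$. The function
$\chi=\exp\int_0c/\wp$ is meromorphic, and $\chi^3=(\wp'-c)/(\wp'+c)$. Take
$G=\chi(x)\chi(y)$. The equation $G^3=1$ becomes $\wp'(x)+\wp'(y)=0$, that is,
$x+\zeta y\in\Lambda$ with $\zeta^3=1$. So the fibers over
$0,\infty,1,\xi,\xi^2$ are as required.

\emph{The web $\E_5$.} Take $G=\prod_i\psi_{l_i(\mu)}(l_i)$, and identify
$\Z[\xi]/2$ with $\mathbb F_4$. The determinant of any two $l_i$ is a unit. So
for $v\in\mathbb F_4^2$, the four ratios $l_i(v)/l_i(\mu)$ are either all equal
or all distinct. An even number of them lie outside $\mathbb F_2$, and hence $G$
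is a function on $(\C/\Lambda)^2$.

For $c\in\mathbb F_4$, let $Z_c$ be the sum of the four elliptic curves
$l_i=l_i(c\mu)$. Then $\operatorname{div}G=Z_1-Z_0$. Let $c\ne0,1$, and let $E$
be a component of $Z_c$. Both $Z_0$ and $Z_1$ cut out on $E$ its three
$2$-torsion points other than $c\mu$. So $G$ is constant on $E$. The four
components meet at $c\mu$, where $G$ is holomorphic, so $Z_c$ lies in a fiber.
Being a translate of $Z_0$, it is the whole fiber. This gives four fibers.

\section{Tangencies and barycenters}\label{S:bary}

From now on the $p_i$ are distinct and $(D,\F)$ is admissible.

Let $T_i$ be the tangency divisor of $\F$ with the pencil through $p_i$. It is
locally defined by $u_i=0$. On $\PP^2$ it has degree $d+1$ and contains $p_i$.
For $i\neq j$, the intersection $T_i\cap T_j$ contains the singular points of
$\F$, and off the line $\overline{p_ip_j}$ it contains nothing else. The
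$\F$-invariant components of $T_i$ are exactly the invariant lines through
$p_i$. We call the other components \emph{transverse}.

Let $L$ be a line through $p_i$ containing other points of $\cP$. The
\emph{$p_i$-barycenter} of $L$ is the centroid of these other points in the
affine line $L\setminus\{p_i\}$.

\begin{lemma}\label{L:bary}
Let $C$ be a transverse component of $T_i$.
\begin{enumerate}
\item If $\cP$ lies on a line, then $C$ is a line through its
$p_i$-barycenter.
\item If $\F$ is defined on $\PP^2$, then some line $\widehat L$ not through
$p_i$ contains all the $p_i$-barycenters, and $C$ is a component of a curve
$\widehat L^{\,k-1}=\kappa\prod_{j\ne i}\overline{p_ip_j}$ with $\kappa\in\C$.
In particular, $C$ avoids $p_i$ and meets each line $\overline{p_ip_j}$ only at
its $p_i$-barycenter.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i=1$, and choose coordinates with $p_1=[0:1:0]$ and $p_j=[x_j:y_j:1]$ for
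$j>1$. The curve $C$ is not a line through $p_1$, so it lies in no other $T_j$.
The function $K_{k-1}/K_k$ is constant along the leaves, so it has no pole on
$C$. By \eqref{E:D}, neither does $Y(u_1)/u_1$, where
$Y=\sum_{j>1}u_j^{-1}\partial_j$. Hence $Y$ is tangent to $C$. In the affine
chart, $\partial_j$ becomes $(x_j-x)\partial_x+(y_j-y)\partial_y$, and
$u_j=(x_j-x)\,\partial_xu$ along $C$. So $C$ is a solution of
\[
(k-1)\,y'=\sum_{j>1}\frac{y-y_j}{x-x_j}.
\]
When all the $x_j$ are equal, this gives (1).

In case (2), the average of the branches of $C$ is a rational solution $y_0$. A
pole of order $\nu$ at $x=c$ would give $-(k-1)\nu=\#\{j:x_j=c\}$, so $y_0$ is a
polynomial. Its leading term shows that $\deg y_0\le1$. Taking residues at each
$x_j$ shows that the line $y=y_0$ contains the barycenters. Finally, every
solution satisfies $(y-y_0)^{k-1}=\kappa\prod_j(x-x_j)$ for some $\kappa$.
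\end{proof}

Suppose that $p_1,\dots,p_r$ are the points of $\cP$ on the line at infinity,
with $r\ge3$. We write $\widehat p_i$ for the $p_i$-barycenter of this line, and
$l_i,\widehat l_i$ for linear forms in $x,y$ vanishing at $p_i,\widehat p_i$.

\begin{lemma}\label{L:count}
A point belongs to at most $r-2$ of the pairs $\{p_i,\widehat p_i\}$.
Consequently, let $\omega_0\neq0$ be a homogeneous form such that each
$\omega_0(v_i)$, $i\le r$, is a possibly zero multiple of a monomial in
$l_i,\widehat l_i$. Then the coefficients of $\omega_0$ are coprime.
\end{lemma}

\begin{proof}
Choose a coordinate on the line in which the given point is $\infty$. Let $P$ be
the polynomial whose roots are the finite $p_j$. For finite $p_i$, we have
$\widehat p_i=\infty$ if and only if $\sum1/(p_i-p_j)=0$, that is,
$P''(p_i)=0$. This happens for at most $\deg P-2$ indices, and $r-\deg P$ of the
points are infinite. For the second assertion, at most one $\omega_0(v_i)$ is
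zero. A common zero of the coefficients would thus lie in $r-1$ pairs.
\end{proof}

\section{The homogeneous models}\label{S:hom}

\subsection{The classification}
Let $R$ have $r\ge3$ distinct factors, and put $\Pi=l_1\cdots l_r$. If
$\omega_0$ is a model for $R$, then Lemmas~\ref{L:hom} and~\ref{L:bary}(1) give
\begin{equation}\label{E:ei}
\omega_0(v_i)=c_i\,l_i^{e_i}\,\widehat l_i^{\;d-e_i},\qquad c_i\neq0 .
\end{equation}
Here $e_i>0$ if and only if the line $l_i=0$ is invariant.

\begin{prop}\label{P:models}
Up to a linear change of coordinates, $\Pi$ and $[\omega_0]=[dg]$ are as in
Table~\ref{tab}. The exponents $e_i$ are $(2,2,1)$ in row 4 and $(3,3,3)$ in
row 5. In the other rows, $e_i=1$ if $l_i$ divides $g$, and $e_i=0$ otherwise.
\end{prop}

\begin{proof}
By \eqref{E:ei}, the map $(a:b)\colon\PP^1\to\PP^1$, of degree $d$, has $r$
fibers with at most two points. The Riemann--Hurwitz formula gives
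\begin{equation}\label{E:RH}
r(d-2)\le2d-2 .
\end{equation}

\emph{Step 1: the poles of $\theta$ are simple.} Suppose that $\theta$ has a
pole of order $\nu\ge2$ along a line $t=0$. Number the factors so that
$\partial_2,\dots,\partial_r$ are transverse to this line. Write
$R(H^\lambda)=\partial_2\cdots\partial_r(\lambda\theta_1H^\lambda)$. To leading
order in $t$, each of these $\partial_i$ acts as multiplication by
$\lambda\theta_i$. So $q(\lambda)=\lambda^r$, and differentiating \eqref{E:H} at
$\lambda=0$ gives $R(\log H)=0$. The function $\partial_2\cdots\partial_r\log H$
is then killed by $\partial_1$ and homogeneous of degree $1-r$. Hence it is a
multiple of $l_1^{1-r}$. But it has a pole of order $\nu+r-2\ge r$, a
contradiction.

\emph{Step 2: exponents.} Thus $\theta=\sum\alpha_t\,dt/t$, summed over $d+1$
distinct lines $t=0$, with $\sum\alpha_t=1$. Put $e_t=e_i$ if $t=l_i$, and
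$e_t=0$ if $t$ is none of the $l_i$. We compare leading terms along $t=0$ in
\eqref{E:H}. If $e_t=0$, we are applying $r$ transverse derivatives to a
function of order $\alpha_t\lambda$ in $t$. If $t=l_1$, we are applying $r-1$
transverse derivatives to $\lambda\theta_1H^\lambda$, which has order
$\alpha_t\lambda+e_t-1$. In both cases the roots of $q(\lambda)/\lambda$ are
\begin{equation}\label{E:exp}
\frac{1-e_t}{\alpha_t},\quad\frac{2-e_t}{\alpha_t},\quad\dots,\quad
\frac{r-1-e_t}{\alpha_t}.
\end{equation}
This arithmetic progression has at least two terms and does not depend on $t$.
So the $\alpha_t$ agree up to sign. Therefore $H=g^{1/n}$, where $g$ is a
rational function of degree $n>0$ with simple zeros and poles. Moreover, $e_t$
takes one value $e$ at all the zeros of $g$, and the value $r-e$ at all the
poles.

If $t=l_i$, then Euler's formula shows that $\theta_i$ takes the value
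$1-\alpha_t$ at the point $v_i$ of the line $t=0$. Hence
\begin{equation}\label{E:e2}
e_t\ge2\ \Longrightarrow\ \alpha_t=1 .
\end{equation}

\emph{Step 3: $g$ has a pole.} By \eqref{E:e2}, $r-e\le1$. So $e\ge2$, and
\eqref{E:e2} now gives $n=1$. Thus $g$ has $d/2$ poles and $d/2+1$ zeros, and
the zeros are among the $l_i$. Since $d\ge e\ge r-1$, inequality \eqref{E:RH}
leaves only $r=3$ and $d\in\{2,4\}$.

If $d=2$, then $e=2$ and the pole has $e_t=1$. So $g=l_1l_2/l_3$, which is
row 4. If $d=4$, the zeros of $g$ are all three $l_i$, so $r-e=0$ and $e=3$.
Write $1/g=c_1/x+c_2/y+c_3/(x+y)$. Since $e=3$, the derivative $\partial_y(1/g)$
vanishes on $x=0$. This gives $c_2=-c_3$, and likewise $c_1=-c_3$. We get row 5.

\emph{Step 4: $g$ is a polynomial.} Then $n=d+1\ge2$, and $e\le1$ by
\eqref{E:e2}. If $d=1$, Lemma~\ref{L:linear} gives rows 1 and 2. Let $d\ge2$. If
$e=0$, all the $e_i$ vanish and $(a:b)$ has three totally ramified fibers, which
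is impossible. So $e=1$ and $g$ divides $\Pi$. Then $r\ge d+1$, and
\eqref{E:RH} leaves $d=2$ or $(d,r)=(3,4)$.

If $d=3$, then $g=\Pi$. In the coordinates $x=l_1$, $y=\widehat l_1$, equation
\eqref{E:ei} reads $\partial_yg=cxy^2$. This gives row 6.

If $d=2$, take $g=x^3+y^3$. For a factor $l_i$ of $\Pi/g$, the form
$\partial_ig$ is a square, so $l_i$ is $x$ or $y$. The cases $r=3$ and $r=5$ are
rows 3 and 7. If $r=4$, then \eqref{E:exp} gives $q(6)=0$, that is, $R(g^2)=0$.
But $R$ is $\partial_x\Delta$ or $\partial_y\Delta$, and
$\Delta g^2=108(x^3-y^3)$. So this case does not occur.
\end{proof}

\subsection{Singular points when the pencils are parallel}\label{S:par}
Suppose that $\cP$ lies on the line at infinity and $k\ge4$. By
Lemma~\ref{L:bary}(1), the components of $T_i$ in $\C^2$ are invariant lines
$l_i=\text{const}$ and transverse lines $\widehat l_i=\text{const}$. Let
$\omega_0$ be the lowest part of $\omega$ at a singular point $o\in\C^2$. By
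Lemma~\ref{L:count}, its coefficients are coprime. So $\omega_0(v_i)\ne0$, and
its factors give the components of $T_i$ through $o$, with their multiplicities.
Lemma~\ref{L:limit} and Proposition~\ref{P:models} leave two possibilities.
\begin{itemize}
\item The point $o$ is \emph{radial}. All the lines $l_i=\text{const}$ through
$o$ are invariant, and no transverse component contains $o$.
\item The point $o$ is \emph{of type $g$}: $\omega_0=dg$ for a polynomial $g$ in
row 1, 2, 6 or 7. The line $l_i=\text{const}$ through $o$ is invariant if and
only if $l_i$ divides $g$.
\end{itemize}
In rows 1 and 2, the zeros of $g$ are the fixed points of a rotation of $\PP^1$
of order $s$. This rotation permutes the remaining points of $\cP$ cyclically.
In rows 6 and 7, $g$ is determined by $\Pi$. The rotation groups of the
following configurations thus give all their possible types.
\begin{equation}\label{E:types}
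\begin{array}{lll}
\text{square} & \Pi=xy(x^2-y^2) & g=xy,\ x^2-y^2,\ x^2+y^2\\
\text{octahedron} & \Pi=xy(x^4-y^4) & g=xy,\ x^2-y^2,\ x^2+y^2\\
\text{triangular bipyramid} & \Pi=xy(x^3+y^3) & g=xy,\ x^3+y^3\\
\text{tetrahedron} & \Pi=x(x^3+y^3) & g=\Pi
\end{array}
\end{equation}

\section{Exceptional CDQL webs on the projective plane}\label{S:plane}

Let $k\ge4$, and let $\F$ be a foliation of degree $d\ge1$ on $\PP^2$. Every
$p_i$ lies on an invariant line, because $p_i\in T_i$ and transverse components
avoid $p_i$.

\subsection{Points in general position}
Suppose that no three points of $\cP$ are collinear. By Lemma~\ref{L:bary}(2),
no $T_i$ has a transverse component. If $\omega$ is a homogeneous form on $\C^3$
defining $\F$, this means $\partial_i(\omega(v_i))=0$. Take $p_1,p_2,p_3$ as the
coordinate points. Then $\omega=A(y,z)\,dx+B(x,z)\,dy+C(x,y)\,dz$, and the Euler
relation $xA+yB+zC=0$ forces
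\[
\omega=c_1x^d(z\,dy-y\,dz)+c_2y^d(x\,dz-z\,dx)+c_3z^d(y\,dx-x\,dy).
\]
Scale the coordinates so that $p_4=[1:1:1]$. The condition at $p_4$ reads
\[
c_1x^{d-1}(z-y)+c_2y^{d-1}(x-z)+c_3z^{d-1}(y-x)=0 .
\]
For $d\ne2$ it gives $\omega=0$. For $d=2$ it gives $c_1=c_2=c_3$, so $\F$ is
the pencil of conics through $p_1,\dots,p_4$. Any further point of $\cP$ would
also be the fourth base point. Hence $k=4$, and the web is $\B_5$.

\subsection{Lines with at least three points}

\begin{prop}\label{P:line}
Let $\ell$ be a line containing exactly $r\ge3$ points $p_1,\dots,p_r$ of $\cP$,
and put it at infinity. Then the following hold.
\begin{enumerate}
\item The line $\ell$ is invariant. The highest part of $\omega$ has degree $d$
and is a model $[dg]$ from Table~\ref{tab}.
\item For $i\le r$, the divisor $T_i-\ell$ is the sum of $e_i$ invariant lines
through $p_i$ and a divisor $\widehat T_i$ of degree $d-e_i$ with only
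transverse components.
\item The singular points of $\F$ on $\ell$ are the zeros and poles of $g$. The
eigenvalue ratio is $n=\deg g$ at a zero, and the poles are saddles.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\omega=a\,dx+b\,dy+c\,(x\,dy-y\,dx)$, with $\deg a,\deg b\le d$ and $c$
homogeneous of degree $d$. By Lemma~\ref{L:bary}(2), the components of $T_i$
other than $\ell$ meet $\ell$ only in $\{p_i,\widehat p_i\}$. If $c\ne0$, its
zeros lie in all these pairs, against Lemma~\ref{L:count}. So $c=0$ and $\ell$
is invariant. The part of degree $d$ is then not a multiple of $x\,dy-y\,dx$,
and its coefficients are coprime by Lemma~\ref{L:count}. Now (1) follows from
Lemma~\ref{L:limit}(2) and Proposition~\ref{P:models}, and (2) from
\eqref{E:ei}.

The singular points on $\ell$ are the poles of $\theta=dg/(ng)$. Suppose that
one of them is $x=0$. In the coordinates $s=x/y$, $t=1/y$, the linear part there
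is $\pm t\,ds-ns\,dt+c't\,dt$, with the sign $+$ at a zero of $g$. Since $n=1$
whenever $g$ has a pole, (3) follows.
\end{proof}

We fix such a line $\ell$ and put $m=k-r$. There are three cases.

\subsection{The model is a polynomial}
The function $g$ has at least two zeros, and they are nodes. By
Corollary~\ref{C:axes}, $\cP\setminus\ell$ lies on the second axis of each of
them. So $m\le1$. If $m=1$, the point $p\in\cP\setminus\ell$ lies on every
invariant line other than $\ell$. We show that $\omega$ is homogeneous for some
choice of origin, the origin being $p$ if $m=1$. The web is then in
Table~\ref{tab}.

If $d=1$, a translation gives $\omega=d(xy)$, and $p$ must be the origin. Now
let $d\ge2$, so that each $\widehat T_i$ has degree $1$ or $2$.

Suppose that $m=1$, and take $p$ as the origin. The curves of
Lemma~\ref{L:bary}(2) are $\widehat l_i^{\;r}=\kappa\,l_iz^{r-1}$. For
$\kappa\ne0$ they are irreducible of degree $r\ge3$. So $\widehat T_i$ is
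supported on $\widehat l_i=0$. Every $\omega(v_i)$, $i\le r$, is therefore
homogeneous, and so is $\omega$.

Suppose that $m=0$. Then $r\ge4$, and we are in row 6 or 7. Choose $i,j$ with
$\widehat p_i\ne\widehat p_j$; in row 7 take $l_i=x$ and $l_j=y$. The lines in
$\widehat T_i$ and $\widehat T_j$ meet at a singular point $o\in\C^2$, which is
not radial. In row 7 it is not of type $xy$ either, since no transverse
component of $T_i$ contains a point of that type. By \eqref{E:types}, $o$ is of
type $g$. So $\omega$ vanishes to order $d$ at $o$, and is homogeneous about
$o$.

\subsection{The model is $xy/(x+y)$}
The highest part of $\omega$ is $y^2dx+x^2dy$, and $e_1=e_2=2$. After a
translation, $\omega=(y^2-\beta)\,dx+(x^2-\alpha)\,dy$. The conic $T_3-\ell$ is
a pair of lines, so $\alpha=\beta$, and we may assume $\alpha\in\{0,1\}$. Then
$T_3-\ell$ consists of the invariant line $\ell'=\{x+y=0\}$ and of
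$\widehat T_3=\{x=y\}$. The point $p_3$ is a saddle with axes $\ell$ and
$\ell'$.

Suppose that $\ell'$ contains at most two points of $\cP$. By
Corollary~\ref{C:axes}, $\cP\setminus\ell$ is a single point $p\in\ell'$. It is
the $p_3$-barycenter of $\ell'$, so it lies on $\widehat T_3$ and is the origin.
Its tangency divisor is $(x+y)(xy-\alpha)=0$. The conic $xy=1$ does not contain
$p_3$, which is the $p$-barycenter of $\ell'$. So $\alpha=0$ by
Lemma~\ref{L:bary}(2), and the web is $\A_5^b$.

Otherwise Proposition~\ref{P:line} applies to $\ell'$. Since $d=2$ and $\ell'$
contains a saddle, its model is also in row 4. So $\cP\cap\ell'$ consists of
three singular points. This forces $\alpha=1$ and
$\cP\cap\ell'=\{p_3,(1,-1),(-1,1)\}$. Thus $\F$ is the pencil of conics through
$p_1$, $p_2$, $(1,-1)$, $(-1,1)$, with first integral
$(x-1)(y-1)/\big((x+1)(y+1)\big)$.

Let $p\in\cP$ lie off $\ell\cup\ell'$. The line $\overline{pp_3}$ is not
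invariant, so it contains no third point of $\cP$. Hence $p$ is a
$p_3$-barycenter and lies on $x=y$. It also lies on an invariant line, which is
one of $x=\pm1$, $y=\pm1$. So $p=\pm(1,1)$. These two points and $p_3$ are the
nodes of the singular conics, and the web is $\B_6$, $\B_7$ or $\B_8$.

\subsection{The model is in row 5}
Use the coordinates $x_1+x_2+x_3=0$ of Section~\ref{S:expencil}, with indices
modulo $3$. Then $l_i=x_i$, $\widehat l_i=x_{i+1}-x_{i+2}$ and
$g=\sigma_3/\sigma_2$. We take $v_1=(0,1,-1)$ and its cyclic permutations, so
that $\sum v_i=0$. Each $\widehat T_i$ is a line containing all the
$p_i$-barycenters. It therefore contains the centroid of $\cP\setminus\ell$,
which we take as the origin. Up to a common factor,
\[
\omega(v_i)=C_i(x_i)\,(x_{i+1}-x_{i+2})
\]
with $C_i$ monic cubics. These three expressions add up to zero. Setting
$x_i=0$ gives $C_{i+1}(t)+C_{i+2}(-t)=2C_i(0)$ for each $i$. It follows that all
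the $C_i$ equal one cubic $t^3+\beta t+\gamma$. Using
$x_i^3+\sigma_2x_i=\sigma_3$, we find
\[
\F=[dG],\qquad G=\frac{\sigma_3+\gamma}{\sigma_2-\beta}.
\]
The poles of $g$ are two saddles $s_1,s_2\in\ell$. Their second axes
$\ell_1,\ell_2$ are the asymptotes of the invariant conic $\sigma_2=\beta$, that
is, the two lines of $\sigma_2=0$. Each of them is invariant if and only if
$\beta=0$.

Suppose that $m=1$, so that $\cP\setminus\ell$ is the origin. Its tangency
divisor contains the singular point $s_1$. The transverse components of this
divisor lie on curves $z^3=\kappa\sigma_3$ with $\kappa\neq0$, which miss $s_1$.
So $\ell_1$ is invariant and $\beta=0$. The web is $\A_5^c$ if $\gamma=0$, and
$\cH_5$ otherwise.

Suppose that $m\ge2$. Then $\cP\setminus\ell$ is not contained in both $\ell_1$
and $\ell_2$; say it is not contained in $\ell_1$. By Corollary~\ref{C:axes},
$\ell_1$ contains three points of $\cP$. Then $\cP\setminus\ell$ is not
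contained in $\ell_2$, so $\ell_2$ contains three points as well.

By Proposition~\ref{P:line}, these lines are invariant, so $\beta=0$. Since
$d=4$, their models are in row 5. Each of them thus carries five singular
points, and the three with eigenvalue ratio $1$ belong to $\cP$. This excludes
$\gamma=0$, for which each carries only two. So $\F$ is the Hesse pencil, and
$\cP$ contains its nine base points. Any further point of $\cP$ would lie on an
invariant line, and every invariant line contains three base points. We would
get $r\ge4$ with $d=4$, which is not in Table~\ref{tab}. So the web is
$\cH_{10}$.

\subsection{Proof of Theorem~\ref{T:plane}}
We have shown that every exceptional CDQL web is on the list, and
Section~\ref{S:ex} gives the converse. The automorphisms of the conic pencil
permute its three nodes in all possible ways, so each $\B_j$ is a single
equivalence class.

The webs of degree one are distinguished by $k$ and by whether $\cP$ contains
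the saddle of $[d(xy)]$, its two nodes, both, or neither. The thirteen sporadic
webs are distinguished by $k$, by $d$, by the degree of the generic leaf, and by
the number of singular points of $\F$. \qed

\section{Exceptional CDQL webs on complex tori}\label{S:tori}

Let $\W(\Pi)\boxtimes\F$ be exceptional on $\C^2/\Gamma$. We work with its lift
to $\C^2$, to which Section~\ref{S:par} applies.

\subsection{The linear subweb}
On the torus, the $T_i$ are linearly equivalent sums of elliptic curves. They
are nonzero because $\F$ is non-linear. If the components of some $T_i$ were all
parallel, then $T_i\cdot T_j=T_i^2=0$ for all $j$. Their direction would then
lie in every pair $\{p_j,\widehat p_j\}$, against Lemma~\ref{L:count}. So each
$T_i$ has both invariant and transverse components.

Given $i$, Lemma~\ref{L:count} provides $j\ne i$ with $\widehat p_j\ne p_i$. An
invariant line of $T_i$ meets a transverse line of $T_j$ at a singular point,
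which is not radial. Hence
\begin{equation}\label{E:div}
\text{each $l_i$ divides the type $g$ of some singular point.}
\end{equation}
Suppose that $\Pi$ is not in row 6 or 7. By \eqref{E:div}, $\Pi=xy(x^s-y^s)$,
and the point $1\in\PP^1$ is fixed by a rotation that permutes $s$ points of
$\cP$ cyclically. These $s$ points lie on a circle. They include $0$ or $\infty$
and at least $s-2$ roots of unity, so $s\le4$. Thus $\Pi$ is one of the four
configurations in \eqref{E:types}.

\subsection{The bipyramid, the square and the octahedron}
In these cases the directions $\partial_x$ and $\partial_y$ are barycenters of
each other. So the divisor of the slope $\omega(\partial_x)/\omega(\partial_y)$
consists of horizontal and vertical lines. A sublattice of $\Gamma$ is a product
$\Lambda_1\times\Lambda_2$, and on the corresponding product of elliptic curves
the slope has the form $A(x)/B(y)$. Hence
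\[
\F=[A(x)\,dx+B(y)\,dy]
\]
with $A,B$ nonconstant elliptic functions. By \eqref{E:types}, the points
$(x_0,y_0)$ with $A(x_0)=B(y_0)=0$ are exactly the singular points of type
$x^3+y^3$ or $x^2\pm y^2$. Let $\Lambda$ be the period lattice of $A$.

\emph{The bipyramid.} The zeros of $A$ are double. For any zeros $x_0$ of $A$
and $y_0$ of $B$, the three invariant lines through $(x_0,y_0)$ give
\[
A(x_0+t)=\zeta B(y_0-\zeta t)\qquad(\zeta^3=1).
\]
So any two zeros of $A$ differ by a period. Placing $(x_0,y_0)$ at the origin,
we get $B(t)=A(-t)$ and $A(t)=\xi A(\xi t)$. After a homothety,
$\Lambda=\Z[\xi]$. The function $1/A$ has a double pole at $0$ and no other pole
modulo $\Lambda$, so $1/A=c\wp+c'$. The symmetry gives $c'=0$, and the web is
$\E_6$.

\emph{The square and the octahedron.} By \eqref{E:div} there is a point of type
$x^2-y^2$, which we take as the origin. The invariance of $y=\pm x$ shows that
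$B=-A$ and that $A$ is odd. At each zero of $A$ we have $A'=\pm A'(0)\ne0$. If
two zeros $x_0,y_0$ have the same derivative, then $(x_0,y_0)$ is of type
$x^2-y^2$, and $A(x_0+t)=A(y_0+t)$. So $A$ has order two. Being odd, it has its
zeros at $0$ and a half-period $h$, and its poles at the other two half-periods
$w$ and $w+h$. Moving the origin to $(w,w)$ turns $A$ into
$c\wp'/(\wp-\wp(h))$. For the square, the web is $\E_{\Lambda,h}$.

For the octahedron, return to the first origin. The point $(h,0)$ is of type
$x^2+y^2$, so the line $(h+t,it)$ is invariant and $A(h+t)=iA(it)$.
Multiplication by $i$ therefore preserves $\Lambda$ and the zero set
$\Lambda\cup(h+\Lambda)$. After a homothety, $\Lambda=\Z[i]$ and $h=(1+i)/2$.
The web is $\E_7$.

\subsection{The tetrahedron}
Take $\Pi=xy(x-y)(x+\xi^2y)$. Let $S$ be the singular set, and $S'\subset S$ the
set of non-radial points, with $0\in S'$. All points of $S'$ are of type $\Pi$.
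So the four lines $l_i=\text{const}$ through any point of $S$ are invariant. Two
invariant lines meet only in $S$.

The lines parallel to $x=0$, $y=0$ and $x=y$ now show that $S=\Lambda\times
\Lambda$, where $\Lambda=\{t:(t,0)\in S\}$. Projecting $S$ to the $x$-axis along
$l_3$ and $l_4$ gives $\Lambda-\Lambda\subset\Lambda$ and
$\Lambda+\xi^2\Lambda\subset\Lambda$. As $\Lambda$ is discrete and nonzero, we
may assume $\Lambda=\Z[\xi]$.

The directions $\widehat p_1,\widehat p_2$ are spanned by the independent
vectors $w_1=(1-\xi^2,1)$ and $w_2=(-\xi^2,1-\xi^2)$. Each has a unit
coordinate, so $S\cap\C w_i=\Lambda w_i$. For $o\in S'$, the line $o+\C w_i$ is
a transverse component of $T_i$, and all its singular points lie in $S'$. Hence
$S'\supset\Lambda w_1+\Lambda w_2$. Conversely, $o+\C w_1$ meets $\C w_2$ at a
singular point, so $o\in\Lambda w_1+\Lambda w_2$.

This determines $S'$, and with it $T_1$ and $T_2$. Indeed, $T_i$ consists of the
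lines $l_i=\text{const}$ that meet $S$, counted once, and of the lines
$\widehat l_i=\text{const}$ that meet $S'$, counted twice. The slope of $\F$
thus has a prescribed divisor and a prescribed leading term at $0$. It is also
periodic under a subgroup of finite index in $S$, so it is unique. Since $\E_5$
is exceptional and has this $\Pi$, our web is $\E_5$ up to an affine map.

\subsection{Proof of Theorem~\ref{T:tori}}
In every case the lift of the web is affinely equivalent to the lift of a listed
web. The translations preserving the lifted foliation preserve its nonempty
discrete singular set, so they form a lattice. This lattice contains the period
lattices of both webs, which are therefore isogenous.

The listed webs are exceptional by Section~\ref{S:ex}. The four kinds have
inequivalent linear subwebs. The family does not reduce to countably many
classes, because the isogeny class of $\C/\Lambda$ is an invariant of
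$\E_{\Lambda,h}$. \qed

\end{document}
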